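# Affine Weyl group symmetry and isomonodromic deformations

Claude

*Autonomous unpublished manuscript*

M. Noumi and Y. Yamada [NY1] put the fourth Painlevé equation into a form on which the affine Weyl group of type $A^{(1)}_2$ acts by very simple birational formulas, and they related this form to the modified KP hierarchy. They later extended the formulas to all root systems [NY2], [NY4]. They also asked for the differential systems having them as Bäcklund transformations, that is, for the derivations commuting with the Weyl group [NY2, Problem 5.1]. Many examples have been found since. Some start from a Lax pair, by similarity reduction of a Drinfeld–Sokolov hierarchy [N], [LWZ]. Others come from searches among polynomial Hamiltonian systems [S].

In this paper we show that the symmetry always produces a Lax pair. *For every affine root system, twisted or not, every rational vector field commuting with a Noumi–Yamada action of the Weyl group is an isomonodromic deformation* (Theorem 2.2). The linear equation is built from the Bäcklund transformations alone. We assume no Hamiltonian structure, no bound on degrees, no regularity of the vector field, and nothing about the singular points of the linear equation. The closest earlier results known to us are the uniqueness theorems of Takano and his collaborators (see [ST]), which concern second order Hamiltonian systems holomorphic on a space of initial conditions.

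As applications, we determine all symmetric systems on the Drinfeld–Sokolov phase spaces of every affine type (Theorem 3.1). We also show that the representation of [NY2] admits no nonzero symmetric system when its connected diagram properly contains $A^{(1)}_{2n}$ (Theorem 3.4). The remaining indefinite types are not treated here.

## 1. Bäcklund transformations from a nilpotent Poisson algebra

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with Weyl group $W$. Let $\mathcal A$ be a Poisson algebra over $\mathbb C$ without zero divisors, whose field of fractions $K$ is finitely generated over $\mathbb C$. We write $X_F=\{F,\cdot\}$ and $X_{\log F}=F^{-1}X_F$. Suppose that we are given nonzero elements $\varphi_i\in\mathcal A$ such that each $X_{\varphi_i}$ is locally nilpotent on $\mathcal A$ and
$$X_{\varphi_i}^{\,1-a_{ij}}(\varphi_j)=0\qquad(i\ne j).\tag{1.1}$$
Adjoin Poisson central parameters $\lambda=(\lambda_i)_{i\in I}$ and set $\mathcal K=K(\lambda)$. By [NY4, Theorem 1.1 and Section 3], the formulas
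$$s_i(\lambda_j)=\lambda_j-a_{ji}\lambda_i,\qquad s_i(\psi)=\exp(\lambda_iX_{\log\varphi_i})\,\psi\quad(\psi\in\mathcal A)\tag{1.2}$$
define an action of $W$ on $\mathcal K$ by Poisson automorphisms.

By a *system* we mean a derivation $D$ of $\mathcal K$ over $\mathbb C(\lambda)$. It stands for the differential equations $\psi'=D\psi$. Nonautonomous equations are included by taking the independent variable to be a central element of $\mathcal A$. We call $D$ *symmetric* if it commutes with all the $s_i$.

*Example.* Let $\mathcal A=\mathbb C[\varphi_i\,(i\in I)]$ with constant brackets $\{\varphi_i,\varphi_j\}=u_{ij}$, where $u_{ij}\neq0$ exactly when $a_{ij}<0$. Then
$$s_i(\varphi_j)=\varphi_j+u_{ij}\frac{\lambda_i}{\varphi_i}.\tag{1.3}$$
For simply laced $A$ this is the representation of [NY2]. In type $A^{(1)}_{2n}$, with $I=\mathbb Z/(2n+1)\mathbb Z$ and $u_{j+1,j}=1$, the system
$$\varphi_j'=V_j:=\varphi_j\sum_{r=1}^n(\varphi_{j+2r}-\varphi_{j+2r-1})+\lambda_j\tag{1.4}$$
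is symmetric [NY3]. For $n=1$ it is the fourth Painlevé equation of [NY1].

## 2. The linear problem

Except in Theorem 3.4, we assume from now on that $A$ is of affine type. Let $\mathfrak g$ be the derived Kac–Moody algebra, with generators $e_i,f_i,h_i$ and central element $\kappa=\sum a_i^\vee h_i$. The parameter $\delta=\sum a_i^\vee\lambda_i$ is fixed by $W$. We use the principal realization
$$\mathfrak g=\bigoplus_{j\in\mathbb Z}\mathfrak a_jz^j\oplus\mathbb C\kappa,$$
where $\mathfrak a$ is a simple Lie algebra graded by $\mathbb Z/m\mathbb Z$, with invariant form $(\,|\,)$. The facts we need about it are collected in the Appendix. A series in $z$ is called *graded* if its coefficient of $z^j$ takes values in $\mathfrak a_j$ for all $j$.

By (1.1), the assignment $f_i\mapsto\varphi_i$ extends to a Lie algebra homomorphism $\mathcal L:\mathfrak n_-\to\mathcal A$. We extend it linearly to $\mathfrak g$ by $\mathcal L(h_i)=-\lambda_i$ and $\mathcal L(\mathfrak n_+)=0$. Define a graded series $L$ and an operator $\nabla$ by
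$$L=\sum_{j\ge0}L_jz^j,\qquad (L_j|y)=\mathcal L(yz^{-j})\quad(y\in\mathfrak a_{-j}),\qquad \nabla=\delta z\partial_z+L.\tag{2.1}$$
The series $\varphi=L-L_0$ does not involve $\lambda$. The components of $L_0$, together with $\delta$, form a basis of the linear forms in $\lambda$.

**Lemma 2.1.** *$L$ is a rational function of $z$.*

*Proof.* Let $x\in\mathfrak a_{-p}$ and $y\in\mathfrak a_{-q}$ with $p,q\geq 1$. Then
$$\{\mathcal L(xz^{-p-am}),\mathcal L(yz^{-q-bm})\}=(L_{p+q+(a+b)m}\,|\,[x,y])\qquad(a,b\ge0).$$
The right side is a Hankel matrix in $(a,b)$. Its rank is finite, because the Poisson bracket is given by a bilinear form on the finite-dimensional space $\Omega^1_{K/\mathbb C}$. By Kronecker's criterion, $(\varphi\,|\,[x,y])$ is rational in $z$. The elements $[x,y]$ span $\mathfrak a$. $\square$

Our main result is the following.

**Theorem 2.2.** *For every symmetric system $D$ there is a unique $B\in\mathfrak a\otimes\mathcal K(z)$ such that*
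$$DL=[\nabla,B]=\delta z\partial_zB+[L,B].\tag{2.2}$$
*It is regular at $z=0$, its Taylor series is graded, and its finite poles are among those of $L$.*

Equation (2.2) is the compatibility condition of
$$\delta z\partial_z\Psi+L\Psi=0,\qquad D\Psi+B\Psi=0.$$
Since $L$ and $B$ are rational in $z$, it says that $D$ is an isomonodromic deformation of $\nabla$. The proof of Theorem 2.2 occupies Sections 4 and 5.

*Example.* For the fourth Painlevé equation we have $\mathfrak a=\mathfrak{sl}_3$ and, modulo scalar matrices,
$$L=-3\begin{pmatrix}v_0&\varphi_0z&z^2\\ z^2&v_1&\varphi_1z\\ \varphi_2z&z^2&v_2\end{pmatrix},\qquad B=\begin{pmatrix}\varphi_1&-z&0\\0&\varphi_2&-z\\-z&0&\varphi_0\end{pmatrix},$$
where $v_{i+1}-v_i=\lambda_i-\delta/3$.

*Remark.* We keep $\delta$ as a variable, although it is often normalized to $1$. This is no restriction if $\mathcal A$ has a grading for which the $\varphi_i$ are homogeneous and the bracket has degree $-e\neq0$, as in Section 3. With $\deg\lambda_i=e$, the grading is preserved by $W$. A symmetric system on $\delta=1$ is then a sum of eigenvectors for the $e$-th roots of unity, and each of these is the restriction of a homogeneous symmetric system.

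We next describe how (2.2) behaves under $W$. Call a graded power series $B=b+\sum_ip_ie_i+\cdots$ a *partner* of $D$ if it satisfies (2.2). By (A.1) this means that
$$D\mathcal L(x)=\mathcal L([B,x])\qquad(x\in\mathfrak g).\tag{2.3}$$
For $x=f_i$ we obtain
$$D\log\varphi_i+\alpha_i(b)=-c_ip_i,\qquad c_i=\frac{\lambda_i}{\varphi_i}.\tag{2.4}$$
Put $\sigma_i=\exp(c_i\operatorname{ad}f_i)$ and $r_ib=b-\alpha_i(b)h_i$, where $h_i$ is taken modulo $\kappa$.

**Lemma 2.3.** (1) *One has $s_i(\mathcal L(x))=\mathcal L(\sigma_ix)$ for $x\in\mathfrak g$. Equivalently, $s_i(\nabla)=e^{-c_if_i}\nabla e^{c_if_i}$.*

(2) *If $B$ is a partner of a system $D$, then $s_i(\sigma_i^{-1}B+(Dc_i)f_i)$ is a partner of $s_iDs_i$. Its constant term is*
$$s_i\big(r_ib-(D\log\varphi_i)\,h_i\big).\tag{2.5}$$

*Proof.* (1) For $x\in\mathfrak n_-$ and for $x=h_j$ this is (1.2). We have $\sigma_ie_i=e_i-c_ih_i-c_i^2f_i$, on which $\mathcal L$ vanishes. The sum of the other positive root spaces is stable under $\sigma_i$.

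(2) Put $B'=\sigma_i^{-1}B+(Dc_i)f_i$. By (2.3) we have $D(\mathcal L(\sigma_ix))=\mathcal L(\sigma_i[B',x])$. The only possible term of negative degree in $B'$ is $(Dc_i-c_i\alpha_i(b)-c_i^2p_i)f_i$, and it vanishes by (2.4). The constant term is $b+c_ip_ih_i=r_ib-(D\log\varphi_i)h_i$. Now apply $s_i$ and use (1). $\square$

## 3. Classification of symmetric systems

Fix $k\ge2$ and a regular semisimple element $\Lambda\in\mathfrak a_k$ whose centralizer $\mathfrak s$ satisfies $\mathfrak s\cap\mathfrak a_0=0$. Such an element exists in every affine type whenever $k$ is prime to $m$ (see the Appendix). Let $\mathcal A_\Lambda$ be the Poisson quotient of the symmetric algebra of $\mathfrak n_-$ in which $L_k=\Lambda$ and $L_j=0$ for $j>k$. It is the polynomial ring in the components of $L_1,\dots,L_{k-1}$.

Choose a basis $\Lambda_az^{j_a}$ $(a=1,\dots,\nu)$ of $\bigoplus_{0<j<k}(\mathfrak s\cap\mathfrak a_j)z^j$. By Lemma A.1, a formal gauge transformation $U$ at $z=\infty$ gives
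$$U^{-1}\nabla U=\delta z\partial_z+T,\qquad T=\Lambda z^k+\sum_at_a\Lambda_az^{j_a}+O(z^{-1}),\tag{3.1}$$
with $T$ taking values in $\mathfrak s$ and $t_a\in\mathcal A_\Lambda$. Put
$$\Theta_a=U\Lambda_az^{j_a}U^{-1},\qquad B^a=\frac{1}{\delta j_a}(\Theta_a)_{\ge0}.$$
Since $[\nabla,\Theta_a]=\delta j_a\Theta_a$, the polynomial $[\nabla,B^a]$ has degree less than $k$. It has no constant term because $\mathfrak a_0$ is abelian. Hence $D_aL=[\nabla,B^a]$ defines a system $D_a$.

These systems are similarity reductions of modified Drinfeld–Sokolov hierarchies. Their Weyl group symmetry is studied in [N] and [LWZ]. The point of the next theorem is that there are no other symmetric systems.

**Theorem 3.1.** *For $\mathcal A=\mathcal A_\Lambda$, the field of invariants is $\mathcal K^W=\mathbb C(\delta,t_1,\dots,t_\nu)$. The symmetric systems are exactly*
$$D=\sum_{a=1}^\nu g_aD_a,\qquad g_a\in\mathbb C(\delta,t_1,\dots,t_\nu).$$

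We first determine the systems having a polynomial partner.

**Lemma 3.2.** *Let $D$ be a $\mathbb C(\lambda)$-derivation from $\mathcal K$ to an extension field, and suppose that it has a partner $B$ which is a polynomial in $z$. Then $B=\sum_a(Dt_a)B^a$ and $D=\sum_a(Dt_a)D_a$.*

*Proof.* The graded series $C=U^{-1}BU+U^{-1}DU$ satisfies
$$DT=\delta z\partial_zC+[T,C].$$
The highest coefficient of the $\mathfrak s^\perp$-component of $C$ would commute with $\Lambda$, so this component is zero. Therefore $C_0=0$, and $C_j=DT_j/(\delta j)$ for $j>0$. Now take the nonnegative part of $B=UCU^{-1}-(DU)U^{-1}$. $\square$

*Proof of Theorem 3.1.* The $B^a$ are linearly independent, so Lemma 3.2 gives $D_at_a=1$ and $D_at_b=0$ for $b\neq a$. By Lemmas 2.3 (1) and A.1, each $t_b$ is fixed by $W$. By Lemma 2.3 (2), the system $s_iD_as_i$ has a polynomial partner. It agrees with $D_a$ on all the $t_b$, so it equals $D_a$. Thus the $D_a$ are symmetric.

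Conversely, a symmetric system $D$ has a polynomial partner by Theorem 2.2. Hence $D=\sum(Dt_a)D_a$, and $Dt_a\in\mathcal K^W$.

It remains to find $\mathcal K^W$. From $s_it_a=t_a$ we get $\{\varphi_i,t_a\}=0$, so the $t_a$ are Poisson central. If $F\in\mathcal K^W$, then $X_F$ is a symmetric system which annihilates every $t_a$. Hence $X_F=0$, and $F$ is constant on the coadjoint orbits of $\exp\mathfrak n_-$. Since $\varphi=(UT_{>0}U^{-1})_{>0}$, each level set of $t=(t_a)$ is a single orbit. Thus $F\in\mathbb C(t,\lambda)$. The translations in $W$ have Zariski dense orbits in each hyperplane $\delta=\text{const}\ne0$, so $F\in\mathbb C(t,\delta)$. $\square$

In type $A^{(1)}_{2n}$, the algebra of (1.3) is $\mathcal A_\Lambda$ with $k=2$. Here $\Lambda$ is a multiple of the square of the cyclic permutation matrix of size $2n+1$. We have $\nu=1$, and $t_1$ is a multiple of $\sum\varphi_j$. This gives:

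**Corollary 3.3.** *Up to a factor in $\mathbb C(\sum\lambda_j,\sum\varphi_j)$, the system (1.4) is the only rational system commuting with its Bäcklund transformations.*

The symmetric system disappears as soon as the diagram is enlarged.

**Theorem 3.4.** *Let $A$ be an indecomposable generalized Cartan matrix with a proper principal submatrix of type $A^{(1)}_{2n}$, $n\geq1$. Then the only system commuting with the transformations (1.3) is $D=0$. In particular, among the connected simply laced diagrams which are not bipartite, a nonzero symmetric system exists exactly for the odd cycles.*

*Proof.* Let $J\subset I$ be the cycle, and put $\delta=\sum_{j\in J}\lambda_j$. As $|J|$ is odd, we may rescale the $\varphi_j$ so that $u_{j+1,j}=1$ on $J$. For $j\in J$, let $C$ be the Cartan matrix of $J\setminus\{j\}$ and set $Q_j=\frac12\sum_{a,b}(C^{-1})_{ab}\lambda_a\lambda_b$. Then $s_aQ_j=Q_j$ for $a\in J\setminus\{j\}$, and $s_jQ_j=Q_j+\delta\lambda_j$. Hence the elements
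$$\mu_l=\delta\lambda_l+\sum_{j\in J}a_{lj}Q_j\qquad(l\notin J)$$
are fixed by the $s_j$ with $j\in J$. We can therefore apply Theorem 2.2 to the diagram $J$ and the algebra $\mathcal A[\mu_l\,(l\notin J)]$. By Lemma 3.2 there is $g\in\mathcal K$ with $D\varphi_j=gV_j$ for all $j\in J$.

Choose $l\notin J$ adjacent to $J$. Put $\xi=\lambda_l/\varphi_l$, and consider the vectors $\mathbf V=(V_j)$, $\mathbf u=(u_{lj})$ and $\mathbf a=(-a_{jl})$, indexed by $J$. The relation $Ds_l=s_lD$ gives
$$g\mathbf V+(D\xi)\mathbf u=s_l(g)\,s_l(\mathbf V).\tag{3.2}$$
By (1.4),
$$s_l(\mathbf V)-\mathbf V=\lambda_l\mathbf a+\xi\mathbf V'+\xi^2\mathbf V'',\tag{3.3}$$
where $\mathbf V''$ is constant and $\mathbf V'$ is the derivative of $\mathbf V$ in the direction $\mathbf u$. The vector $\mathbf V'$ is nonzero, and its entries sum to zero because $\sum V_j=\delta$. The entries of $\mathbf a$ have positive sum. So $\mathbf a$ and $\mathbf V'$ are not both proportional to $\mathbf u$. Since $\lambda_l$, $\xi$ and the $\varphi_j$ $(j\in J)$ are algebraically independent, (3.3) is not proportional to $\mathbf u$.

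Neither (3.3) nor $\mathbf u$ involves the $\lambda_j$ with $j\in J$, whereas $V_j=\lambda_j+\cdots$ and $|J|\ge3$. It follows that $\mathbf V$, $\mathbf u$ and $s_l(\mathbf V)$ are linearly independent. By (3.2), $g=0$.

Finally, if $D\varphi_j=0$ and $u_{ij}\neq0$, then $Ds_i\varphi_j=s_iD\varphi_j=0$ forces $D\varphi_i=0$. Since the diagram is connected, $D=0$. The last assertion follows because a shortest odd cycle in a graph has no chord. $\square$

## 4. $\tau$-Functions and invariant divisors

The symmetric form of [NY1] was found from three invariant divisors, one on each of three lines in the parameter space (see also [NO]). In this section we show that every symmetric system has such divisors, on infinitely many hyperplanes.

Let $Z$ be the Poisson center of $K$. It is algebraically closed in $K$. Hence a prime ideal $\mathfrak q$ of $Z[\lambda]$ generates a prime ideal of $K[\lambda]$, and we denote the corresponding local ring by $\mathcal O_{\mathfrak q}\subset\mathcal K$.

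**Lemma 4.1.** *For $w\in W$ one has $w(\mathcal O_{\mathfrak q})=\mathcal O_{w\mathfrak q}$. In particular, for $F\in K^\times$ the element $w(F)$ is a unit of every $\mathcal O_{\mathfrak q}$. The reflection $ws_iw^{-1}$ acts trivially on the residue field of $\mathcal O_{(w\lambda_i)}$.*

*Proof.* Let $\mathcal B$ be the ring generated by $Z$, $\mathcal A$ and $\varphi_i^{-1}$. The derivation $X_{\log\varphi_i}$ is locally nilpotent on $\mathcal B$, so $s_i$ is an automorphism of $\mathcal B[\lambda]$ fixing $Z$. The first assertion follows, since $\mathcal O_{\mathfrak q}$ is the localization of $\mathcal B[\lambda]$ at $\mathfrak q\mathcal B[\lambda]$. For the last one, note that $s_i$ is the identity modulo $\lambda_i$. $\square$

We regard the simple roots $\alpha_i$ as linear forms on $\mathfrak a_0$, and denote by $Q$ the lattice they span. The translations in $W$ act trivially on $Q$. Following [NY4, Theorem 1.2 and Section 3], we let $W$ act on the monomials $F\tau^\beta$ $(F\in\mathcal K^\times,\ \beta\in Q)$ by
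$$s_i(F\tau^\beta)=s_i(F)\,\varphi_i^{\beta(h_i)}\,\tau^{r_i\beta},\qquad r_i\beta=\beta-\beta(h_i)\alpha_i.\tag{4.1}$$
Note that $s_i$ sends $\varphi_i\tau^{-\alpha_i}$ to its inverse.

Fix $i\in I$ and a translation $w\in W$, and define $\gamma$ and $R$ by
$$\gamma=w(\lambda_i),\qquad w(\varphi_i\tau^{-\alpha_i})=R\,\tau^{-\alpha_i}.\tag{4.2}$$
As $w$ varies, $\gamma$ takes infinitely many values in $\lambda_i+\mathbb Z\delta$. The function $R$ is a product of integer powers of elements $w'(\varphi_j)$, so it is a unit of every $\mathcal O_{\mathfrak q}$.

Let $D$ be a symmetric system. It is determined by its values on a transcendence basis of $K$. We can therefore choose a nonzero $P\in K[\lambda]$ with $PD(K)\subset K[\lambda]$, and an integer $d$ such that
$$\widetilde D=P^2D$$
maps $K$ into the polynomials of degree at most $d$ in $\lambda$.

**Proposition 4.2.** *If $\gamma$ does not divide $P$, then the restriction of $\widetilde D\log R$ to the hyperplane $\gamma=0$ is a polynomial in $\lambda$ of degree at most $d$, with coefficients in $K$.*

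*Proof.* For $\beta\in Q$, let $\partial_\beta$ be the derivation of $\mathcal K$ over $K$ with $\partial_\beta\lambda_j=\beta(h_j)$. From (1.2) we have
$$s_j\partial_\beta s_j=\partial_{r_j\beta}+\beta(h_j)X_{\log\varphi_j}.$$
Comparing with (4.1), we see that the map $F\tau^\beta\mapsto X_{\log F}+\partial_\beta$ is $W$-equivariant. Hence the reflection $\rho=ws_iw^{-1}$ conjugates $E=X_{\log R}-\partial_{\alpha_i}$ into $-E$. Since $\rho$ commutes with $D$, it also conjugates $[E,D]$ into $-[E,D]$.

The derivation $[E,D]$ preserves $\mathcal O_{(\gamma)}$ and annihilates $\lambda$, so it descends to the residue field. There $\rho$ acts trivially. We conclude that
$$[X_{\log R},D]\,\psi=\partial_{\alpha_i}(D\psi)\quad\text{on }\gamma=0\qquad(\psi\in K).\tag{4.3}$$

We now work in the polynomial ring $K[\lambda]/(\gamma)$. Let $\pi$ be an irreducible element which does not divide $P$, and along which $R$ has order $n\ne0$. The right side of (4.3) is regular along $\pi$. The left side is
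$$n\,\frac{\{\pi,\psi\}\,D\pi}{\pi^2}+(\text{terms with at most a simple pole}).$$
So either $\pi$ divides $D\pi$, or $\pi$ divides $\{\pi,\psi\}$ for every $\psi\in K$.

Suppose that the second case holds, and normalize one coefficient of $\pi$ to be $1$. Then $\{\pi,\psi\}$ has degree at most $\deg\pi$ and lacks one monomial of $\pi$, so it is zero. Thus $\pi$ has coefficients in $Z$. But then $R$ is a unit of $\mathcal O_{(\gamma,\pi)}$, contrary to $n\neq0$.

Therefore $\pi$ divides $D\pi$, and $D\log R$ is regular along $\pi$. Along the factors of $P$, the function $PD\log R$ has at most simple poles. Hence $\widetilde D\log R$ has no pole at all. Its degree is at most $d$, since $\deg\widetilde DF\le\deg F+d$ for every polynomial $F$. $\square$

*Remark.* In Theorem 2.2 it suffices that $D$ commute with a subgroup of finite index in $W$, for instance with the discrete dynamical system of [NY2]. Indeed, such a subgroup contains a finite-index subgroup $\Gamma$ of the translations which is normal in $W$. For $w\in\Gamma$, the reflection $ws_iw^{-1}\in s_i\Gamma$ conjugates $D$ into $s_iDs_i$. By Lemma 4.1, $s_iDs_i-D$ then vanishes on infinitely many hyperplanes $w(\lambda_i)=0$, so it is zero.

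## 5. Proof of Theorem 2.2

We first solve (2.2) by a formal series in the parameters, which is possible for any derivation. We then use Proposition 4.2 to show that the series terminates.

Let $S=K[\lambda,\delta^{-1}]=\bigoplus_nS_n$ be graded by the degree in $\lambda$. Let $\widehat S$ be the domain of series $\sum_{n\ge n_0}F^{(n)}$ with $F^{(n)}\in S_n$. It contains the local ring $\mathcal O_{(\lambda)}$ at $\lambda=0$, and the action (1.2) extends to it. We denote by $\mathcal M$ the space of series
$$B=\sum_{n\ge n_0}B^{(n)},\qquad B^{(n)}\in(\mathfrak a\otimes S_n)[[z]],$$
where $n_0$ may depend on $B$. Write $\nabla_0=\delta z\partial_z+\operatorname{ad}L_0$. This operator raises the degree in $\lambda$ by one, and $[\nabla,B]=\nabla_0B+[\varphi,B]$. Let $\mathfrak t$ be the centralizer of $\mathfrak a_0$ in $\mathfrak a$.

**Lemma 5.1.** (1) *If $Y\in\mathcal M[z^{-1}]$ and $[\nabla,Y]=0$, then $Y=0$.*

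(2) *For every graded $G\in z\mathcal M$ there is a unique graded $B\in\mathcal M$ with $[\nabla,B]=G$.*

*Proof.* All the $\varphi_i$ are nonzero, so the constant term $L_1$ of $\varphi/z$ is regular semisimple by (c) of the Appendix. Hence
$$(\mathfrak a\otimes K)[[z]]=\mathfrak c\oplus\mathfrak m,$$
where $\mathfrak c$ and $\mathfrak m$ are the kernel and the image of $\operatorname{ad}(\varphi/z)$, and $\operatorname{ad}\varphi:\mathfrak m\to z\mathfrak m$ is bijective. We use the same notation with coefficients in $S_n$. The projection $\operatorname{pr}$ onto $\mathfrak c$ preserves graded series.

Let $C=C_jz^j+\cdots$ belong to $\mathfrak c$. Then $C_j$ commutes with $L_1$, so $[L_0,C_j]$ lies in the image of $\operatorname{ad}L_1$. Therefore
$$\operatorname{pr}\nabla_0C=\delta jC_jz^j+O(z^{j+1}).\tag{5.1}$$

(1) Suppose $Y\neq0$. Its lowest coefficient in $z$ satisfies $(\delta j+\operatorname{ad}L_0)Y_j=0$. So $j=0$, and $Y_0$ takes values in $\mathfrak t$. Its lowest component $Y^{(n)}$ in $\lambda$ lies in $\mathfrak c$ and satisfies $\operatorname{pr}\nabla_0Y^{(n)}=0$. By (5.1), $Y^{(n)}$ has a nonzero constant term. This term takes values in $\mathfrak t$ and commutes with $L_1$, which contradicts (c).

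(2) By (c), graded elements of $\mathfrak c$ have no constant term. Hence (5.1) shows that $\operatorname{pr}\nabla_0$ maps those with coefficients in $S_{n-1}$ onto those with coefficients in $S_n$. Write $B^{(n)}=C^{(n)}+M^{(n)}$ according to $\mathfrak c\oplus\mathfrak m$. We have to solve
$$[\varphi,M^{(n)}]=G^{(n)}-\nabla_0\big(C^{(n-1)}+M^{(n-1)}\big).$$
Start with $B^{(n)}=0$ for small $n$. Given $M^{(n-1)}$, choose $C^{(n-1)}$ so that the right side lies in $\mathfrak m$. The right side has no constant term, because $\nabla_0$ annihilates $\mathfrak a_0$. So it lies in $z\mathfrak m$ and determines $M^{(n)}$. Uniqueness follows from (1). $\square$

Let $\Delta$ be a derivation of $\widehat S$ which annihilates $\lambda$ and lowers the order in $\lambda$ by at most a fixed amount. This class of derivations contains $\widetilde D$ and is stable under conjugation by $W$. By Lemma 5.1, $\Delta$ has a unique partner in $\mathcal M$. Let $b_\Delta\in\mathfrak a_0\otimes\widehat S$ be its constant term in $z$.

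**Lemma 5.2.** *With $\gamma$ and $R$ as in (4.2), one has $\Delta\log R+\alpha_i(b_\Delta)\in\gamma\widehat S$.*

*Proof.* For a unit $F$ of $\widehat S$, set
$$\ell_\Delta(F\tau^\beta)=\Delta\log F-\beta(b_\Delta).$$
The computation in Lemma 2.3 is valid over $\widehat S$. By uniqueness of partners,
$$b_{s_j\Delta s_j}=s_j\big(r_jb_\Delta-(\Delta\log\varphi_j)h_j\big).$$
Together with (4.1) and $(r_j\beta)(h_j)=-\beta(h_j)$, this gives $\ell_{s_j\Delta s_j}\circ s_j=s_j\circ\ell_\Delta$. Hence
$$\Delta\log R+\alpha_i(b_\Delta)=\ell_\Delta\big(w(\varphi_i\tau^{-\alpha_i})\big)=w\big(\ell_{w^{-1}\Delta w}(\varphi_i\tau^{-\alpha_i})\big).$$
By (2.4), $\ell_{w^{-1}\Delta w}(\varphi_i\tau^{-\alpha_i})$ is divisible by $\lambda_i$. $\square$

Now let $B=\sum_j B_jz^j\in\mathcal M$ be the partner of $\widetilde D$, and put $b=B_0$.

**Lemma 5.3.** *$B$ belongs to $(\mathfrak a\otimes K[[z]])[\lambda,\delta^{-1}]$.*

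*Proof.* Let $n>d$. By Proposition 4.2 and Lemma 5.2, the element $\alpha_i(b^{(n)})\in S_n$ is divisible by infinitely many different forms $\gamma\in\lambda_i+\mathbb Z\delta$. So it vanishes for every $i$, and $b^{(n)}=0$.

The other coefficients of $B$ satisfy
$$(\delta j+\operatorname{ad}L_0)B_j=\widetilde DL_j-\sum_{p=1}^j[L_p,B_{j-p}]\qquad(j\ge1).\tag{5.2}$$
On each weight space of $\mathfrak a_0$, the operator on the left is multiplication by a nonzero linear form. By induction on $j$ we obtain $B_j^{(n)}=0$ for all $n>d$.

Regard $S$ as a polynomial ring in the components of $L_0$ over $K[\delta^{\pm1}]$. Multiplication by a nonzero element does not lower the degree in $L_0$. So (5.2) also shows that the degree of each $B_j$ in $L_0$ is at most the larger of $d$ and the degree of $b$ in $L_0$. The total degree lies between $n_0$ and $d$. Hence only finitely many monomials in $\delta^{\pm1}$ and $L_0$ occur in $B$. $\square$

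**Lemma 5.4.** *$B$ is a rational function of $z$.*

*Proof.* The quotient $K((z))/K(z)$ is a vector space over $K(z)$ on which $z\partial_z$ acts. Let $\overline B$ be the image of $B$ with coefficients in this quotient. By Lemma 2.1, $L$ and $\widetilde DL$ are rational in $z$, so $[\nabla,\overline B]=0$.

Expand $\overline B$ in a basis of $\mathfrak a$ and in monomials in $\delta^{\pm1}$ and $L_0$. Let $N$ be the $K(z)$-span of the coefficients. It has finite dimension by Lemma 5.3. It is stable under $z\partial_z$, since $\delta z\partial_z\overline B=-[L,\overline B]$.

Suppose that $N\ne0$, and let $N'$ be a simple quotient of this differential module. The image $Y$ of $\overline B$ with coefficients in $N'$ is nonzero, and $[\nabla,Y]=0$. Let $Y'$ be the part of $Y$ of highest degree in $L_0$, and $Y''$ the part of degree one less. Then
$$[L_0,Y']=0,\qquad \delta z\partial_zY'+[\varphi,Y']+[L_0,Y'']=0.$$
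By the first equation, $Y'$ takes values in $\mathfrak t$. Both brackets in the second equation then take values in $[\mathfrak t,\mathfrak a]$, which is complementary to $\mathfrak t$. So $z\partial_zY'=0$.

Thus the simple module $N'$ has a nonzero element annihilated by $z\partial_z$, and it is isomorphic to $K(z)$. This makes $Y$ a nonzero element of $\mathfrak a\otimes K(z)[\lambda,\delta^{-1}]$ with $[\nabla,Y]=0$, contrary to Lemma 5.1 (1). Hence $N=0$. $\square$

*Proof of Theorem 2.2.* By Lemma 5.4, $P^{-2}B$ is a rational solution of (2.2), and its Taylor series at $z=0$ is graded.

Suppose that a rational solution has a pole of order $p$ at a point $z\ne0,\infty$ where $L$ is regular. Then $\delta z\partial_zB$ has a pole of order $p+1$ there, which no other term of (2.2) can cancel. So there is no such pole.

In particular, the difference of two rational solutions has poles only at $0$, at $\infty$ and at the poles of $L$, none of which depend on $\lambda$. After multiplication by a nonzero element of $K[\lambda]$, it lies in $\mathfrak a\otimes K(z)[\lambda]$. It is therefore zero by Lemma 5.1 (1). $\square$

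## A. Appendix

We collect here the standard facts used above.

### A.1. Affine Lie algebras

The algebra $\mathfrak n_-$ is defined by the generators $f_i$ and the Serre relations [K, Theorem 9.11]. The translations in $W$ form a normal subgroup of finite index and shift each $h_i$ by multiples of $\kappa$ [K, §6.5].

In the principal realization [K, §§8.3–8.7], one has $e_i=E_iz$ and $f_i=F_iz^{-1}$. For a suitable multiple $(\,|\,)$ of the Killing form of $\mathfrak a$, the bracket is
$$[x,y]_{\mathfrak g}=[x(z),y(z)]-\big(z\partial_zx\,\big|\,y\big)_0\,\kappa,\tag{A.1}$$
where the subscript $0$ denotes the constant term. Moreover:

(a) $\mathfrak a_0=(\bigoplus_i\mathbb Ch_i)/\mathbb C\kappa$. The $E_i$ form a basis of $\mathfrak a_1$ and generate $\mathfrak a$.

(b) The centralizer $\mathfrak t$ of $\mathfrak a_0$ is a Cartan subalgebra of $\mathfrak a$ [K, Lemma 8.1].

(c) If all $x_i$ are nonzero, then $\sum x_iE_i$ is regular semisimple, and its centralizer meets $\mathfrak t$ only in $0$.

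For the cyclic element $\sum E_i$, the first part of (c) is in [K, §14.3]. The general case follows by conjugation and rescaling over an algebraic closure. For the second part, note that the $E_i$ have distinct $\mathfrak a_0$-weights. An element of $\mathfrak t$ commuting with $\sum x_iE_i$ therefore commutes with each $E_i$, and is zero by (a).

The automorphism defining the grading acts on the centralizer $\mathfrak s$ of $\sum E_i$ and preserves its root lattice. If $k$ is prime to $m$, the eigenspace $\mathfrak s\cap\mathfrak a_k$ is thus a Galois conjugate of $\mathfrak s\cap\mathfrak a_1$. So it contains a regular element $\Lambda$, as required in Section 3.

### A.2. Formal normal form

The following is the diagonalization lemma of Drinfeld and Sokolov [DS], in the notation of Section 3.

**Lemma A.1.** *There is $U=\exp(\sum_{j<0}u_jz^j)$, with $u_j\in\mathfrak a_j\otimes\mathcal A_\Lambda[\lambda]$, such that $U^{-1}\nabla U=\delta z\partial_z+T$ with $T$ taking values in $\mathfrak s$. The part $T_{>0}$ does not involve $\lambda$, and it is the same for every such $U$ with coefficients in $\mathcal K$.*

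*Proof.* The operator $\operatorname{ad}\Lambda$ is invertible on $\mathfrak s^\perp$. So $u_{-p}$ can be chosen, successively for $p=1,2,\dots$, to remove the $\mathfrak s^\perp$-component in degree $k-p$. The steps with $p<k$ involve only $\varphi$.

Suppose that $Ue^y$ is another choice. The highest term of the $\mathfrak s^\perp$-component of $y$ would commute with $\Lambda$, so $y$ takes values in $\mathfrak s$. Then $T$ changes by $\delta z\partial_zy$, which contains only negative powers of $z$. $\square$
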